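\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={5.58in,8.5in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\newtheorem{corox}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Dd}{\mathcal D}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title{Three-fold branched covers of $S^4$ by sliding handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair, Cahn, Kjuchukova and Meier proved that every $(g;k_1,k_2,0)$--trisection is an irregular 3--fold cover of the standard trisection of $S^4$, with one cone singularity on the branching set. We give a direct proof that uses neither Hilden's extension theorem nor Piergallini's covering moves. It rests on one observation: in a 3--fold cover of the 3--ball, every slide of a 1--handle is produced by moving the branch arc below it.
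\end{abstract}

\maketitle

\section{Introduction}

Hilden~\cite{Hil74}, Hirsch~\cite{Hir} and Montesinos~\cite{Mon74} showed in 1974 that three sheets suffice to present any closed, oriented 3--manifold as a branched cover of $S^3$. In Hilden's construction, a Heegaard splitting covers a bridge splitting. Blair, Cahn, Kjuchukova and Meier found a 4--dimensional version, in which a trisection~\cite{GK} covers a bridge trisection~\cite{MZ}. The purpose of this note is to give a simpler proof of their theorem.

\begin{thmx}[\cite{BCKM}]\label{thm:main}
Every $(g;k_1,k_2,0)$--trisection $\T$ of a 4--manifold $X$ is an irregular 3--fold cover of the standard trisection $\T_0$ of $S^4$. The cover is branched along a closed, connected surface $\Ss$ that is smoothly embedded except at one point, where it is the cone on a link.

When $k_2=0$ as well, there is also such a cover branched along an embedded surface $\Ss'$ with two singular points, both cones on knots.
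\end{thmx}

\begin{corox}[\cite{BCKM}]\label{cor:main}
A closed, connected, smooth 4--manifold built without 1--handles is an irregular 3--fold cover of $S^4$ branched along a surface $\Ss$ as above. If there are no 3--handles either, it is also such a cover branched along a surface $\Ss'$ as above.
\end{corox}

\begin{remark}\label{rmk:euler}
As in~\cite{BCKM}, we obtain $\chi(\Ss)=5-\chi(X)$ and $\chi(\Ss')=4-\chi(X)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume that there is one 0--handle and one 4--handle. There is then a trisection in which two of the parameters $k_i$ are the numbers of 1-- and 3--handles~\cite[Section~4]{MSZ}. Relabel the sectors and apply Theorem~\ref{thm:main}.
\end{proof}

The first half of the corollary also follows from work of Montesinos~\cite{Mon78}. As noted in~\cite{BCKM}, his methods give the first half of Theorem~\ref{thm:main} for some stabilization of $\T$. To treat $\T$ itself, the proof in~\cite{BCKM} starts by covering the three handlebodies, using Hilden's extension theorem. This produces three uncontrolled links, two of which are then turned into unlinks by a relative form of Piergallini's theorem on covering moves~\cite{Pie}. That theorem depends in turn on the work of Birman and Wajnryb~\cite{BW} on liftable braids and the kernel of the lifting homomorphism, and through it on a presentation of the mapping class group. See~\cite{Muk} for a recent account of this method.

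We cover only one handlebody, and extend that cover over the two adjacent sectors. The two unlinks are then present from the start, and no links have to be compared. The extension comes from the following statement about the standard cover, which is defined in Section~\ref{sec:standard}.

\begin{thmx}\label{thm:lift}
Let $p\colon V\to B^3$ be the standard 3--fold cover by a genus $g$ handlebody, with branching set $\Tt$. Every diffeomorphism of $V$ is isotopic to a lift of a diffeomorphism of $(B^3,\Tt)$.
\end{thmx}

We do not claim this statement as new: realizing homeomorphisms of a handlebody by braids is one of the steps in~\cite{Pie}. Our contribution is a short proof, with no diagrams or braid words, and the observation that it makes the rest of the machinery unnecessary. When a small branch arc is dragged around, the two feet of the handle above it move within a common fiber of the cover. Lemma~\ref{lem:pairs} says that, up to homotopy, this is no restriction on their motion. The reason is that one foot can wait in the third sheet, which is a disk, while the other travels freely.

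Apart from textbook facts about surfaces and handlebodies, we quote only the theorems of Waldhausen and Laudenbach--Po\'enaru, which are also used in~\cite{BCKM}. From~\cite{BCKM} we take the plan of filling two sectors with trivial disks and the third with a cone, the colored unlinks, and the reduction of the second statement to a choice of pairing. Using a trivial extra sheet to break the symmetry of a double cover is an idea that goes back to Hilden~\cite{Hil74,Hil76} and Montesinos~\cite{Mon74,Mon78}. The control of pairings is due to Hilden, and we obtain it from the 3--move of Montesinos~\cite{Mon85}.

\section{Background}

Manifolds are smooth and orientable. As usual, we suppress corners and take maps to be products in collars before gluing them.

\subsection{Trisections and handlebodies}

A \emph{$(g;k_1,k_2,k_3)$--trisection} of a closed, connected 4--manifold is a decomposition $X=Z_1\cup Z_2\cup Z_3$ into \emph{sectors} $Z_i\cong\natural^{k_i}(S^1\times B^3)$, indexed mod~3, such that the $H_i=Z_{i-1}\cap Z_i$ are genus $g$ handlebodies with common boundary $\Sigma=Z_1\cap Z_2\cap Z_3$. Thus $\partial Z_i=H_i\cup H_{i+1}$ is a Heegaard splitting, and $k_i\le g$. The standard trisection $\T_0$ of $S^4$ has genus zero. We write $Z_i^0$ for its sectors and $B_i=Z^0_{i-1}\cap Z^0_i$ for its 3--balls.

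Any two genus $g$ Heegaard splittings of $\#^k(S^1\times S^2)$ are diffeomorphic~\cite{Wal}, and every diffeomorphism of $\#^k(S^1\times S^2)$ extends over $\natural^k(S^1\times B^3)$~\cite{LP}. We use these results in combined form.

\begin{theorem}[Waldhausen, Laudenbach--Po\'enaru]\label{thm:WLP}
Let $Z$ and $W$ be copies of $\natural^k(S^1\times B^3)$, with genus $g$ Heegaard splittings $\partial Z=H\cup H'$ and $\partial W=V\cup V'$. Then some diffeomorphism $Z\to W$ carries $H$ to $V$.
\end{theorem}

A \emph{cut system} for a genus $g$ handlebody consists of $g$ disjoint disks that cut it into a ball. We need the following standard facts; see~\cite{Hen,Joh} for the first two and~\cite[Sections~3.6, 4.2 and~9.1]{FM} for the others.

\begin{enumerate}
\item[(F1)] Diffeomorphisms of a handlebody are isotopic if their restrictions to the boundary are isotopic.
\item[(F2)] Up to isotopy and order, any two cut systems are related by a sequence of \emph{band sums}. Each replaces one disk by its band sum with another, along an arc in the boundary whose interior misses the system.
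\item[(F3)] Suppose two isotopies of a surface start at the identity and move a finite set along homotopic loops of unordered configurations. Then their final maps are isotopic relative to that set.
\item[(F4)] Suppose two orientation-preserving diffeomorphisms of a surface preserve an annulus, and give the same mapping class when it is replaced by two once-marked disks. Then they differ, up to isotopy, by a power of the Dehn twist in the annulus.
\item[(F5)] The mapping class group of a sphere with holes, relative to its boundary, is generated by the boundary twists and the maps that drag one hole around a loop.
\end{enumerate}

\subsection{Singular bridge trisections and branched covers of $S^4$}

An \emph{irregular 3--fold cover} is a connected 3--fold branched cover whose monodromy sends every meridian to a transposition. Over a 4--ball around a \emph{singular point}, we allow the map to be the cone on such a cover $S^3\to S^3$, so that the branching set is the cone on a link. The branching set is \emph{embedded} if all these links are knots.

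A system of properly embedded arcs in $B^3$, or disks in $B^4$, is \emph{trivial} if its members are simultaneously parallel into the boundary. Following~\cite{BCKM} (see also~\cite{CK}), we say that $\T$ is an irregular 3--fold cover of $\T_0$ if there is such a cover $X\to S^4$ with the following properties:
\begin{enumerate}
\item it restricts to a cover $Z_i\to Z_i^0$ for each $i$;
\item the branching set meets each $B_i$ in a trivial tangle;
\item the branching set meets each $Z_i^0$ in a trivial disk system or the cone on a link.
\end{enumerate}

\subsection{Colorings and the standard cover}\label{sec:standard}

Consider a trivial system of $m$ arcs in $B^3$ or $m$ disks in $B^4$. Its members are parallel into the boundary along disjoint balls of codimension one, which we call \emph{walls}. Color each wall with a transposition of $\{1,2,3\}$, using at least two colors. Cut three copies of the ball, the \emph{sheets}, along the walls and reglue them as the colors prescribe. This gives an irregular 3--fold cover. Every irregular 3--fold cover branched along the system arises in this way, since the complement of the walls is simply connected.

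Enclose the walls in disjoint half-balls. The complement of the half-balls is covered by three balls. Over a half-ball colored $(a\,b)$ lie its branched double cover, which is a 1--handle joining sheets $a$ and $b$, and a copy of the half-ball in the remaining sheet. The total space is therefore a 1--handlebody of genus $m-2$.

Now let $B$ be the round 3--ball and $S=\partial B$. Let
$$\Tt=t_*\cup t_0\cup t_1\cup\dots\cup t_g$$
consist of small round arcs in the equatorial disk of $B$, placed side by side along the equator in this order, and put $\x=\partial\Tt$. The walls are the half-disks that these arcs cut off. Color $t_*$ with $(2\,3)$ and all the other arcs with $(1\,2)$. The result is the \emph{standard cover} $p\colon V\to B$ of genus $g$.

Write $C_i$ for the half-ball around $t_i$ and $h_i$ for the handle over it. The handles $h_*$ and $h_0$ join the three sheets into a single ball, so $V$ is a ball with the 1--handles $h_1,\dots,h_g$ attached. Their cocores form a cut system $\Dd=(D_1,\dots,D_g)$.

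Regard $B$ as a hemisphere of $\partial B^4=B\cup B'$.

\begin{lemma}\label{lem:model}
For $0\le k\le g$, the standard cover extends to an irregular 3--fold cover $q\colon W\to B^4$ with $W\cong\natural^k(S^1\times B^3)$, branched along $k+2$ trivial disks whose boundary meets $B'$ in a trivial tangle. Moreover, $V\cup q^{-1}(B')$ is a Heegaard splitting of $\partial W$.
\end{lemma}

\begin{proof}
The walls of $\Tt$ meet the equator in $g+2$ intervals. In the equatorial disk of $B'$, choose $k+2$ disjoint disks that meet the equator in exactly these intervals: one disk for the intervals of $t_0,\dots,t_{g-k}$ together, and one for each remaining interval. Their union with the walls consists of $k+2$ disjoint disks in $\partial B^4$, each with a well-defined color. The boundary of this union meets $B$ in $\Tt$, and meets $B'$ in a tangle that is planar and hence trivial. Push the interiors of the $k+2$ disks into $B^4$, and use the traces of the push as colored walls. The resulting cover restricts to $p$ over $B$. By the discussion above, $W$ and $q^{-1}(B')$ are 1--handlebodies of genus $k$ and $g$, respectively.
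\end{proof}

\section{Proof of the main theorem}

We first recall that handle slides generate the mapping class group of $V$. We then show that all slides are lifts, and deduce Theorem~\ref{thm:main}.

\subsection{Handle slides}

For $1\le i\le g$, let $V_i$ be obtained from $V$ by replacing $h_i$ with two half-balls, its \emph{feet}, one on each attaching disk. The feet meet $\partial V_i$ in two disks, with centers $u_1$ and $u_2$. Take an isotopy of $V_i$ from the identity to a map that preserves the union of the feet and the set $\{u_1,u_2\}$. Restrict the final map to the complement of the feet, and extend it over $h_i$. We call any diffeomorphism of $V$ obtained in this way a \emph{slide} of $h_i$.

The loop of unordered pairs in $\partial V_i$ traced by $\{u_1,u_2\}$ is the \emph{braid} of the slide. For example, the twist $\tau_i$ along $D_i$ is a slide with constant braid. By (F3), (F4) and (F1),
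\begin{equation}\label{eq:braid}
\text{the braid determines a slide of $h_i$ up to isotopy and powers of $\tau_i$,}
\end{equation}
and only the homotopy class of the braid matters.

The next lemma is classical; compare Suzuki~\cite{Suz}. We include a proof for completeness.

\begin{lemma}\label{lem:slides}
Every orientation-preserving diffeomorphism of $V$ is isotopic to a product of slides of $h_1,\dots,h_g$.
\end{lemma}

\begin{proof}
Let $G$ be the group of isotopy classes generated by slides. Suppose $\Dd'$ is obtained from $\Dd$ by replacing $D_j$ with its band sum with $D_i$ along an arc $c$. Drag the foot of $h_i$ at which $c$ ends around a simple loop that reaches $\partial D_j$ from the side opposite to $c$, crosses it, and returns along $c$, meeting the cut system nowhere else. The foot pushes $D_j$ ahead of it, so this slide takes $\Dd$ to $\Dd'$. Hence the orbit $G\cdot\Dd$ is closed under band sums. It is also closed under reordering: if $D$ is a band sum of $D_i$ and $D_j$, then each step of
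$$(D_i,D_j)\to(D_i,D)\to(D_j,D)\to(D_j,D_i)$$
is a band sum. By (F2), $G$ is transitive on isotopy classes of ordered cut systems.

It remains to treat a diffeomorphism that preserves each $D_i$. Exchanging the feet of $h_i$ along an arc that misses the other handles is a slide that preserves $\Dd$ and swaps the sides of $D_i$ alone. So we may assume that our diffeomorphism preserves the sides of each $D_i$, and then, after an isotopy, that it is the identity on $h_1,\dots,h_g$. On $\partial V$ it is now supported in a sphere with $2g$ holes. The generators in (F5) are restrictions of slides, so (F1) finishes the proof.
\end{proof}

\subsection{Dragging a branch arc}

Let $p\colon V\to B$ be a standard cover of any genus, and put $F=\partial V$. Let $\Conf(F)$ be the space of ordered pairs of distinct points of $F$, and let
$$E=\{(u,v)\in\Conf(F) : p(u)=p(v)\notin\x\}.$$

\begin{lemma}\label{lem:pairs}
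Every path in $\Conf(F)$ with endpoints in $E$ is homotopic, relative to its endpoints, to a path in $E$.
\end{lemma}

\begin{proof}
The space $E$ is a 6--fold covering space of $S\setminus\x$. It is connected, because the monodromy group of $p$ is the full symmetric group. So it suffices to show that the image $I$ of $\pi_1(E)$ is all of $\pi_1(\Conf(F))$.

Let $K_1$ and $K_2$ be the kernels of the maps $\pi_1(\Conf(F))\to\pi_1(F)$ induced by the two projections. The projections are fiber bundles, so $K_2$ consists of the classes of loops in which only the first point moves, and $K_1$ of those in which only the second point moves.

The preimage of the disk $\overline{S\setminus C_*}$ has two components: a branched double cover $F_0$, formed by sheets 1 and 2, and a homeomorphic copy $\Delta$ in sheet 3. The complement $F\setminus F_0$ consists of two open disks. One lies over $C_*$ in sheet 1; the other is made of $\Delta$ and the annulus $F\cap h_*$. Choose a base point $(u,v)\in E$ with $u\in F_0$ and $v\in\Delta$. Every loop in $F\setminus\{v\}$ based at $u$ is then homotopic in $F\setminus\{v\}$ to a loop $\ell$ in $F_0\setminus p^{-1}(\x)$. Let $\ell'$ be the lift of $p\circ\ell$ to $\Delta$. Then $(\ell,\ell')$ is a loop in $E$. Since $\Delta$ is a disk disjoint from $F_0$, this loop is homotopic in $\Conf(F)$ to $(\ell,v)$. Thus $K_2\subset I$.

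Changing the base point along a path in $E$ respects both $I$ and $K_2$, so this inclusion holds at every base point in $E$. As $E$ is invariant under exchanging the coordinates, $K_1\subset I$ as well. Finally, the second projection maps $K_1$ onto $\pi_1(F)$, since a loop in a surface can be moved off a point. Hence $K_1$ and $K_2$ generate $\pi_1(\Conf(F))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
A \emph{lift} of a diffeomorphism $f$ of $(B,\Tt)$ is a diffeomorphism $\tilde f$ of $V$ with $p\tilde f=fp$. The isotopy classes of lifts form a group $\Lambda$. All the maps $f$ used below are isometries near $\Tt$, so their lifts are smooth.

Reflection in the equatorial disk preserves the colored walls, so it lifts. Thus $\Lambda$ contains an orientation-reversing class. Next, turn $t_i$ through $180^\circ$ about its axis of symmetry, by a map supported in $C_i$ that preserves the wall. This map also lifts sheet by sheet. On $\partial V$, the lift is a Dehn twist in the annulus $\partial V\cap h_i$ composed with a map supported in a disk of sheet~3. Thus $\tau_i\in\Lambda$. By Lemma~\ref{lem:slides} and~\eqref{eq:braid}, it remains to realize every braid, up to homotopy, by a slide of $h_i$ that is a lift.

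Erasing $t_i$ from $\Tt$ leaves a standard cover $p_i\colon V_i\to B$ of genus $g-1$. It agrees with $p$ over the complement of $C_i$, and the feet of $h_i$ are the copies of $C_i$ in sheets 1 and~2. The points $u_1$ and $u_2$ lie over the center $z$ of $C_i\cap S$. A braid is a path in $\Conf(\partial V_i)$ from $(u_1,u_2)$ to $(u_1,u_2)$ or $(u_2,u_1)$. By Lemma~\ref{lem:pairs} for $p_i$, we may assume that it consists of two lifts of a single loop $\lambda$ in $S$, based at $z$ and missing the branch points of $p_i$.

Shrink $C_i$, drag it along $\lambda$, and restore it to its original size and position. This is an isotopy $f_s$ of $B$, stationary near $\Tt\setminus t_i$, such that $f_0$ is the identity, $f_s(z)$ traces $\lambda$, and $f_1$ is the identity near $C_i$. In particular, $f_1$ preserves $\Tt$. Lift $f_s$ through $p_i$ to an isotopy of $V_i$ starting at the identity. It moves $u_1$ and $u_2$ along the given braid. Its final map covers the identity of $C_i$, and either fixes the two feet or exchanges them. Extend it over $h_i$ by the identity in the first case, and by the deck involution of $h_i\to C_i$ in the second. The result is a slide with the given braid, and it is a lift of $f_1$.
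\end{proof}

\subsection{Sectors and pairings}

The first statement of Theorem~\ref{thm:main} will follow at once from the next lemma.

\begin{lemma}\label{lem:sector}
Let $Z\cong\natural^k(S^1\times B^3)$, let $\partial Z=H\cup H'$ be a genus $g$ Heegaard splitting, and let $\varphi\colon H\to V$ be any diffeomorphism. Then $p\varphi\colon H\to B$ extends to an irregular 3--fold cover $Z\to B^4$, branched along $k+2$ trivial disks whose boundary meets $B'$ in a trivial tangle.
\end{lemma}

\begin{proof}
Take $q\colon W\to B^4$ from Lemma~\ref{lem:model}. Theorem~\ref{thm:WLP} gives a diffeomorphism $\Phi\colon Z\to W$ with $\Phi(H)=V$. By Theorem~\ref{thm:lift}, $\varphi\Phi^{-1}|_V$ is isotopic to a lift $\tilde f$ of some $f$. After an isotopy of $\Phi$, we may therefore assume that $\varphi=\tilde f\Phi|_H$. Being isotopic to the identity or a reflection of $B$, the map $f$ extends to a diffeomorphism $\hat f$ of $B^4$. The cover $\hat fq\Phi$ has a branching set of the required kind, and on $H$ it equals $fp\Phi=p\tilde f\Phi=p\varphi$.
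\end{proof}

For the second statement we need two more lemmas. A tangle with boundary $\x$ induces a \emph{pairing} of $\x$, that is, a partition into the pairs of endpoints of its arcs.

\begin{lemma}\label{lem:3move}
Let $\rho\colon H'\to B'$ be an irregular 3--fold cover, branched along a trivial tangle, whose restriction to the boundary is $p\colon\partial V\to S$. Then every pairing of $\x$ is induced by the branching set of another such cover $H'\to B'$ with the same restriction to the boundary.
\end{lemma}

\begin{proof}
Join an endpoint of $t_*$ to an endpoint of any other arc of $\Tt$ by an arc in $S$ that otherwise misses the walls of $\Tt$. Let $\delta$ be a thin disk around it. The two branch points in $\delta$ have monodromies $(1\,2)$ and $(2\,3)$. So $p^{-1}(\delta)$ is connected with Euler characteristic $3-2=1$, and is a disk. Let $f$ be the cube of the half twist in $\delta$. The half twist acts on the pair of monodromies by $(a,b)\mapsto(aba^{-1},a)$, which gives
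$$((1\,2),(2\,3))\mapsto((1\,3),(1\,2))\mapsto((2\,3),(1\,3))\mapsto((1\,2),(2\,3)).$$
Hence $f$ has a lift $\tilde f$ supported in the disk $p^{-1}(\delta)$. This lift is isotopic to the identity, so it extends to a diffeomorphism $\Psi$ of $H'$. Extend $f$ to a diffeomorphism $\hat f$ of $B'$. Then $\hat f\rho\Psi^{-1}$ agrees with $\rho$ on the boundary. Its branching set is the image under $\hat f$ of the old one, so it is trivial, and its pairing has changed by the transposition of the two chosen points. These transpositions generate all permutations of $\x$.
\end{proof}

\begin{lemma}\label{lem:cycle}
For any pairings $P_1,P_2$ of a set of $2b$ points, there is a pairing $P$ such that each of the graphs $P\cup P_1$ and $P\cup P_2$ is a single cycle.
\end{lemma}

\begin{proof}
For $b=1$, both graphs are cycles of length two. If $b>1$, choose points $a\neq a'$ that are paired in neither $P_1$ nor $P_2$. Delete them, and in each $P_j$ pair their former partners with each other. Solve the smaller problem by induction and add the pair $\{a,a'\}$ to the solution. In each of the two cycles, this replaces one edge by a path of three edges.
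\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $X=Z_1\cup Z_2\cup Z_3$ be a $(g;k_1,k_2,0)$--trisection. Identify $B_2$ with $B$, choose any diffeomorphism $\varphi$ from $H_2=Z_1\cap Z_2$ to $V$, and consider the cover $p\varphi\colon H_2\to B_2$. By Lemma~\ref{lem:sector}, it extends to covers $Z_1\to Z_1^0$ and $Z_2\to Z_2^0$ branched along trivial disk systems. The branching set $\Tt_i$ in each $B_i$ is a trivial tangle.

The resulting map on $Z_1\cup Z_2$ restricts to a cover $\partial Z_3\to\partial Z_3^0$ branched along the link $\Tt_3\cup\Tt_1$. Both $Z_3$ and $Z_3^0$ are 4--balls, so we may extend by coning. This exhibits $\T$ as an irregular 3--fold cover of $\T_0$. The branching set $\Ss$ is a closed surface, smoothly embedded away from the cone point. It is connected, since each of the trivial disks meets $\x$ and the cone contains $\x$.

Now suppose that $k_2=0$. Keep the cover on $Z_1$, and let $P_1$ and $P_2$ be the pairings induced by $\Tt_1$ and $\Tt_2$. Choose $P$ by Lemma~\ref{lem:cycle}. By Lemma~\ref{lem:3move}, we can change the cover $H_3\to B_3$, without changing it on $\Sigma$, so that it is branched along a trivial tangle $\Tt_3'$ inducing $P$. Then $\Tt_2\cup\Tt_3'$ and $\Tt_3'\cup\Tt_1$ are knots. Both $Z_2$ and $Z_3$ are 4--balls, and we extend over each by coning. The branching set $\Ss'$ is closed and connected as before. It is embedded, and its two singular points are cones on these knots.
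\end{proof}

We finish by checking Remark~\ref{rmk:euler}. The three tangles form a graph with $2(g+2)$ vertices and $3(g+2)$ edges. Each disk or cone attached to it adds $1$ to the Euler characteristic. Hence
$$\chi(\Ss)=-(g+2)+(k_1+2)+(k_2+2)+1,\qquad \chi(\Ss')=-(g+2)+(k_1+2)+2.$$
The remark follows from $\chi(X)=2+g-k_1-k_2$.

\section{Examples}

We illustrate the two operations on branch arcs used in the proof.

\begin{example}
Let $g\ge2$. To slide one foot of $h_2$ over $h_1$, first drag $t_2$ under $t_*$. The feet, which began in sheets 1 and 2, are now in sheets 1 and 3. Next drag $t_2$ around a loop that passes once under $t_1$ and once under $t_0$. The first foot crosses $h_1$ and returns to sheet 1 across $h_0$, while the second stays in the disk $\Delta$. Finally, undo the first step. Without the third sheet, the two feet would be exchanged by the deck involution at all times, and would have to cross $h_1$ together.
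\end{example}

\begin{example}
Take $\T=\T_0$. In the first construction, all three tangles can be taken to be $t_*\cup t_0$. Then $\Ss$ consists of two spheres meeting at the cone point, and $\chi(\Ss)=3$. For the second construction, apply the cube of a half twist to neighboring endpoints of $t_*$ and $t_0$ in the third tangle. Then $\Ss'$ is a sphere whose two singular points are cones on trefoils.
\end{example}

\begin{thebibliography}{BCKM24}

\bibitem[BW85]{BW} J.~S. Birman and B.~Wajnryb, \emph{3--fold branched coverings and the mapping class group of a surface}, Geometry and topology (College Park, 1983/84), Lecture Notes in Math. 1167, Springer, 1985, 24--46.

\bibitem[BCKM24]{BCKM} R.~Blair, P.~Cahn, A.~Kjuchukova and J.~Meier, \emph{Note on three-fold branched covers of $S^4$}, Ann. Inst. Fourier \textbf{74} (2024), 849--866. We refer to the version arXiv:1909.11788.

\bibitem[CK17]{CK} P.~Cahn and A.~Kjuchukova, \emph{Singular branched covers of four-manifolds}, arXiv:1710.11562.

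\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GK16]{GK} D.~Gay and R.~Kirby, \emph{Trisecting 4--manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem[Hen20]{Hen} S.~Hensel, \emph{A primer on handlebody groups}, Handbook of group actions V, International Press, 2020.

\bibitem[Hil74]{Hil74} H.~M. Hilden, \emph{Every closed orientable 3--manifold is a 3--fold branched covering space of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1243--1244.

\bibitem[Hil76]{Hil76} H.~M. Hilden, \emph{Three-fold branched coverings of $S^3$}, Amer. J. Math. \textbf{98} (1976), 989--997.

\bibitem[Hir74]{Hir} U.~Hirsch, \emph{\"Uber offene Abbildungen auf die 3--Sph\"are}, Math. Z. \textbf{140} (1974), 203--230.

\bibitem[Joh95]{Joh} K.~Johannson, \emph{Topology and combinatorics of 3--manifolds}, Lecture Notes in Math. 1599, Springer, 1995.

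\bibitem[LP72]{LP} F.~Laudenbach and V.~Po\'enaru, \emph{A note on 4--dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

\bibitem[MSZ16]{MSZ} J.~Meier, T.~Schirmer and A.~Zupan, \emph{Classification of trisections and the generalized property R conjecture}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4983--4997.

\bibitem[MZ17]{MZ} J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in $S^4$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7343--7386.

\bibitem[Mon74]{Mon74} J.~M. Montesinos, \emph{A representation of closed, orientable 3--manifolds as 3--fold branched coverings of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 845--846.

\bibitem[Mon78]{Mon78} J.~M. Montesinos, \emph{4--manifolds, 3--fold covering spaces and ribbons}, Trans. Amer. Math. Soc. \textbf{245} (1978), 453--467.

\bibitem[Mon85]{Mon85} J.~M. Montesinos, \emph{A note on moves and on irregular coverings of $S^4$}, Contemp. Math. \textbf{44} (1985), 345--349.

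\bibitem[Muk25]{Muk} A.~Mukherjea, \emph{Higher degree covering moves for 3--manifolds}, arXiv:2507.15141.

\bibitem[Pie91]{Pie} R.~Piergallini, \emph{Covering moves}, Trans. Amer. Math. Soc. \textbf{325} (1991), 903--920.

\bibitem[Suz77]{Suz} S.~Suzuki, \emph{On homeomorphisms of a 3--dimensional handlebody}, Canad. J. Math. \textbf{29} (1977), 111--124.

\bibitem[Wal68]{Wal} F.~Waldhausen, \emph{Heegaard-Zerlegungen der 3--Sph\"are}, Topology \textbf{7} (1968), 195--203.

\end{thebibliography}

\end{document}
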